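# A short proof of the sum-capacity theorems for ergodic fading compound multiaccess and interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar, Erkip and Poor determined the sum-capacity and the optimal power policy of the two-user ergodic fading compound multiaccess channel. They showed that the interference channel has the same sum-capacity under strong or very strong interference. We give a short, self-contained proof of these results. One separating hyperplane in $\mathbb R^4$ replaces their eleven optimization problems, and one outer bound covers both interference classes. We also show that the strong-interference hypothesis cannot be imposed at the optimal policy alone.

## 1. Introduction

### Previous results

The main result of Sankar, Erkip and Poor [1] has three parts:

- the capacity region of the ergodic fading compound multiaccess channel, or C-MAC (their Theorem 1);
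- the power policy that achieves its sum-capacity (their Theorem 4);
- the tightness of that sum-capacity for very strong and strong interference channels (their Theorems 7 and 10).

These extend the non-fading results of Ahlswede [8], Carleial [9], Sato [10], and Han and Kobayashi [11].

The proof in [1] imports limiting arguments from Tse and Hanly [4]. It then divides the policies into eleven sets, according to how two pentagons intersect. It solves a Lagrangian problem for each set and argues about the boundaries between the sets. The strong-interference converse is only sketched.

The journal version [2], with Shang, keeps the case-by-case method and treats the two interference classes separately. Farsani [5] obtains the strong case, also with partial state information, from a general outer bound.

Two related works use duality. Liang, Veeravalli and Poor [6] solve a max-min problem with two rate functions through their weighted sum. Shang and Poor [7] treat finite-dimensional vector interference channels by matching the Karush–Kuhn–Tucker (KKT) conditions of an inner bound and a correlated-noise outer bound.

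### What is new

We prove all three parts for general stationary ergodic fading. There are three simplifications.

1. **The coding theorem** needs one Gaussian integral and one use of Jensen's inequality. The states are not quantized, and no earlier capacity theorem is used.
2. **The optimal policy** comes from one separation in $\mathbb R^4$ and one KKT lemma with an explicit multiplier. The eleven cases are the nonempty subsets of a four-element set that do not contain one particular pair.
3. **The interference converse** is one bound, obtained by giving a receiver an extra antenna. Both classes are read off from it.

We also prove that an optimal policy exists, which [1] takes for granted.

The ingredients are classical. Weighting the rate functions follows [6, 7]. Simulating one receiver at the other is Sato's idea [10], and the extra antenna is a genie in the style of Kramer [12]. The decoder is the nearest-neighbour decoder studied by Lapidoth [13]. The compactness argument is that of Delbaen and Schachermayer [14, Lemma A1.1]. We prove each in the form needed and otherwise use only textbook facts.

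Sections 3–5 contain the whole proof. Section 6 is a supplement on the hypothesis of the strong-interference theorem. To my knowledge its counterexample and its exact criterion are new.

## 2. Statements

### The model

At each time $t$, receiver $j\in\{1,2\}$ observes
$$Y_j=H_{j1}X_1+H_{j2}X_2+Z_j .$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The matrices $H_t$ form a stationary ergodic process, independent of the noises and messages and known to all nodes. The messages $W_1,W_2$ are independent and uniform. Sender $k$ obeys $\sum_{t\le n}|X_{k,t}|^2\le n\bar P_k$, where $\bar P_k>0$. Our codes use the states causally, and our converses allow the senders to know all of $H^n$ in advance.

In the C-MAC both receivers decode both messages. In the interference channel, receiver $k$ decodes only $W_k$. A capacity region is the closure of the set of rates achievable with vanishing average error. Write $C$ and $C_{\rm IC}$ for the two sum-capacities.

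Logarithms are natural. Put $g_{jk}=|H_{jk}|^2$. We assume $\mathbb E\log(1+g_{jk})<\infty$, which says exactly that the rates below are finite.

A *policy* is a pair $P=(P_1(H),P_2(H))$ of nonnegative measurable functions with $\mathbb EP_k\le\bar P_k$. For nonempty $S\subseteq\{1,2\}$, put $R_S=\sum_{k\in S}R_k$ and
$$r_{j,S}(P)=\mathbb E\log\Big(1+\sum_{k\in S}g_{jk}P_k\Big),$$
$$\mathcal R(P)=\{R\ge0:\ R_S\le r_{j,S}(P)\text{ for all }j,S\}.$$

Everything is expressed through four concave functions of $P$:
$$F_1=r_{1,\{1\}}+r_{2,\{2\}},\qquad F_2=r_{2,\{1\}}+r_{1,\{2\}},$$
$$F_a=r_{1,\{1,2\}},\qquad F_b=r_{2,\{1,2\}}.$$
Let $F=(F_1,F_2,F_a,F_b)$ and $\Phi=\min_iF_i$.

**Theorem 1** ([1, Theorem 1]). *The C-MAC capacity region is $\bigcup_P\mathcal R(P)$. Moreover $C=\max_P\Phi(P)$, and the maximum is attained.*

### The optimal policy

Call $P$ *optimal* if $\Phi(P)=C$. The *active set* of a policy is $\mathcal A(P)=\{i:F_i(P)=\Phi(P)\}$. A *weight* is a probability vector $w=(w_1,w_2,w_a,w_b)$. With $k'=3-k$, define
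$$f_k=\frac{w_1g_{kk}}{1+g_{kk}P_k}+\frac{w_2g_{k'k}}{1+g_{k'k}P_k}+\frac{w_ag_{1k}}{1+g_{11}P_1+g_{12}P_2}+\frac{w_bg_{2k}}{1+g_{21}P_1+g_{22}P_2}.$$
This is the derivative in $P_k$ of the integrand of $w\cdot F$. We say that $P$ satisfies $\mathrm{KKT}(w)$ if there are constants $\nu_1,\nu_2\ge0$ such that, almost surely and for $k=1,2$,
$$f_k\le\nu_k,\qquad(\nu_k-f_k)P_k=0,\qquad\nu_k(\bar P_k-\mathbb EP_k)=0 .$$
For $w=(1,0,0,0)$ this is water-filling on the direct links: $P_k=(1/\nu_k-1/g_{kk})^+$.

The eleven cases of [1] are listed below, with $l\in\{1,2\}$. The first four rows give the *first eight* cases.

| Case | Index set $J$ | Test |
|---|---|---|
| $l$ | $\{l\}$ | $F_l<\min(F_a,F_b)$ |
| $(l,3a)$ | $\{l,a\}$ | $F_l=F_a<F_b$ |
| $(l,3b)$ | $\{l,b\}$ | $F_l=F_b<F_a$ |
| $(l,3c)$ | $\{l,a,b\}$ | $F_l=F_a=F_b$ |
| $3a$ | $\{a\}$ | $F_a<F_b$ |
| $3b$ | $\{b\}$ | $F_b<F_a$ |
| $3c$ | $\{a,b\}$ | $F_a=F_b$ |

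A policy *solves* a case if it passes the test and satisfies $\mathrm{KKT}(w)$ for some weight supported in $J$.

The tests are those of [1], rewritten by the chain rule. For example, with Gaussian inputs $I(X_1;Y_1|X_2,H)<I(X_1;Y_2|H)$ means $F_1<F_b$. The test printed in [1] for case 2 repeats that of case 1, and we use the intended mirror image. The nonnegativity of the weights and the slackness conditions are implicit in [1].

**Theorem 2** (contains [1, Theorem 4]).

1. *A policy $P$ is optimal if and only if it satisfies $\mathrm{KKT}(w)$ for a weight supported in $\mathcal A(P)$.*
2. *A solution of a case maximizes that case's sum-rate, $\min_{i\in J}F_i$, over all policies.*
3. *Some case has a solution. Every solution of the first such case in the table is optimal.*

### The interference channel

The channel is *very strong* if $F_1\le\min(F_a,F_b)$ at a policy $P^{\rm wf}$ that maximizes $F_1$, that is, at the water-filling policy. This is implied by the definition in [1].

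The channel is *strong* if
$$I(X_1;Y_1|X_2,H)\le I(X_1;Y_2|X_2,H),\qquad I(X_2;Y_2|X_1,H)\le I(X_2;Y_1|X_1,H)\tag{1}$$
for all inputs that are independent given $H$ and satisfy $\mathbb E|X_k|^2\le\bar P_k$. This is the condition imposed in [1] "for all choices of $X_1$ and $X_2$", with equality allowed. Section 6 discusses the quantifier.

Put
$$d_1=(g_{11}-g_{21})^+,\qquad d_2=(g_{22}-g_{12})^+,$$
$$G_a(P)=F_a(P)+\mathbb E[d_2P_2],\qquad G_b(P)=F_b(P)+\mathbb E[d_1P_1].$$

**Theorem 3** (contains [1, Theorems 7 and 10]). *For every channel,*
$$C\le C_{\rm IC}\le\bar C:=\sup_P\min\{F_1(P),G_a(P),G_b(P)\}.\tag{2}$$

1. *If the channel is very strong, then $C_{\rm IC}=C=F_1(P^{\rm wf})$.*
2. *If the channel is strong, the two capacity regions coincide. An optimal policy $P$ either solves case 1, so that part 1 applies, or solves one of $3a,3b,3c,(1,3a),(1,3b),(1,3c)$ and gives*
$$C_{\rm IC}=\min\{F_a(P),F_b(P)\}.$$

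## 3. Proof of Theorem 1

The integrand of $r_{j,S}(P)$ lies between $0$ and
$$\log\big(1+\max_{j,k}g_{jk}\big)+\sqrt{P_1+P_2},$$
because $\log(1+x)\le\sqrt x$. The first term is integrable, and the second is bounded in $L^2$ over all policies. So these integrands are uniformly integrable. Hence each $r_{j,S}$ is bounded, and is continuous under almost sure convergence of policies.

**Lemma 1.** *Fix $R$. Suppose that for every $\varepsilon>0$ some policy satisfies $R_S\le r_{j,S}(P)+\varepsilon$ for all $j,S$. Then some policy does so with $\varepsilon=0$.*

*Proof.* The policies that work for $\varepsilon=1/n$ form decreasing nonempty convex sets $K_n$. Let $\psi(P)=\sum_k\mathbb Ee^{-P_k}$. The numbers $m_n=\inf_{K_n}\psi$ increase to some $m\le2$. Choose $P^n\in K_n$ with $\psi(P^n)\le m_n+1/n$.

For $n'\ge n$, the midpoint of $P^n$ and $P^{n'}$ lies in $K_n$. Therefore
$$\sum_k\mathbb E\big(e^{-P^n_k/2}-e^{-P^{n'}_k/2}\big)^2=\psi(P^n)+\psi(P^{n'})-2\psi\Big(\frac{P^n+P^{n'}}2\Big)\le2(m-m_n)+\frac2n .$$
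So $e^{-P_k^n/2}$ is Cauchy in $L^2$, and a subsequence of $P^n$ converges almost surely in $[0,\infty]^2$. The limit is a policy by Fatou's lemma. It works with $\varepsilon=0$ by continuity. ∎

**Lemma 2.** *For every code of length $n$ there is a policy $P$ with the following property. If $O=c_1(H)X_1+c_2(H)X_2+Z$ at each time, where $Z$ is independent i.i.d. $\mathcal{CN}(0,1)$ noise, then*
$$I(W_1,W_2;O^n|H^n)\le n\,\mathbb E\log(1+|c_1|^2P_1+|c_2|^2P_2).$$

*Proof.* Put $q_{k,t}=\mathbb E[|X_{k,t}|^2\mid H^n]$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Define $P_k(H_T)=\mathbb E[q_{k,T}\mid H_T]$. Since $H_T$ has the law of $H$, this is a policy.

Given $H^n$, the two inputs are independent, so their variances add. Gaussians maximize entropy at a given variance. The mutual information is therefore at most
$$n\,\mathbb E\log\Big(1+\sum_k|c_k(H_T)|^2q_{k,T}\Big).$$
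Apply Jensen's inequality conditionally on $H_T$. ∎

**Converse.** Take a sequence of codes with rates $R$, and let $P^n$ be their policies from Lemma 2. Suppose receiver $j$ recovers the messages in $S$ with vanishing error. Give it the other message, if there is one, and subtract that signal. Fano's inequality and Lemma 2, with $c_k=H_{jk}\mathbf 1\{k\in S\}$, give
$$R_S\le r_{j,S}(P^n)+o(1).\tag{3}$$
For the C-MAC this holds for all $j$ and $S$. So every point of the capacity region satisfies the hypothesis of Lemma 1, and lies in some $\mathcal R(P)$.

**Achievability.** Let $R\in\mathcal R(P)$. By concavity, $r_{j,S}(\theta P)\ge\theta r_{j,S}(P)$ for $0<\theta<1$. Replacing $(P,R)$ by $(\theta P,\theta^2R)$ and later letting $\theta\uparrow1$, we may assume that $\mathbb EP_k<\bar P_k$, and that $R_S<r_{j,S}(P)$ whenever $R_S>0$.

Give sender $k$ a total of $\lfloor e^{nR_k}\rfloor$ messages, with codewords
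$$X_{k,t}(m)=\sqrt{P_k(H_t)}\,\xi_{k,t}(m),\qquad\xi_{k,t}(m)\text{ i.i.d. }\mathcal{CN}(0,1).$$
Receiver $j$ chooses the pair $(m_1,m_2)$ that minimizes the norm of the residual $Y_j-H_{j1}X_1(m_1)-H_{j2}X_2(m_2)$.

The true pair has residual $Z_j$. A pair that is wrong exactly in the coordinates $S$ has residual $U-B$, where
$$U=Z_j+\sum_{k\in S}H_{jk}X_k(W_k),\qquad B=\sum_{k\in S}H_{jk}X_k(m_k).$$
Put $s_t=\sum_{k\in S}g_{jk,t}P_k(H_t)$. Condition on the states, the noise, the messages and the transmitted codewords. The $B_t$ are then independent $\mathcal{CN}(0,s_t)$. By Markov's inequality and a Gaussian integral, the conditional probability that $\|U-B\|\le\|Z_j\|$ is at most
$$e^{\|Z_j\|^2}\,\mathbb E_Be^{-\|U-B\|^2}=\exp\sum_{t=1}^n\Big(|Z_{j,t}|^2-\frac{|U_t|^2}{1+s_t}-\log(1+s_t)\Big).$$

Unconditionally, each of the sequences $Z_{j,t}$ and $U_t/\sqrt{1+s_t}$ is i.i.d. $\mathcal{CN}(0,1)$. By the law of large numbers and the ergodic theorem, the exponent divided by $n$ tends to $-r_{j,S}(P)$ in probability. There are at most $e^{nR_S}$ such wrong pairs, and none if $R_S=0$. By the union bound, the conditional error probability tends to $0$ in probability. Being at most $1$, it also tends to $0$ in mean.

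To enforce the power constraint, let a sender fall silent if its next symbol would exceed the budget. This happens with vanishing probability, since
$$\frac1n\sum_tP_k(H_t)|\xi_{k,t}(W_k)|^2\to\mathbb EP_k<\bar P_k$$
in probability. Here we use that an ergodic process and an independent i.i.d. process are jointly ergodic. Finally, some fixed choice of the $\xi$'s does at least as well as the average.

**The sum-capacity.** The largest value of $R_1+R_2$ on $\mathcal R(P)$ is the minimum of $F_a$, $F_b$ and the four sums $r_{j,\{1\}}+r_{j',\{2\}}$. Since $1+x+y\le(1+x)(1+y)$ for $x,y\ge0$,
$$r_{j,\{1,2\}}\le r_{j,\{1\}}+r_{j,\{2\}}.\tag{4}$$
So the two sums with $j=j'$ are redundant, and the minimum is $\Phi(P)$. The capacity region is closed and bounded, so the maximum is attained. ∎

## 4. Proof of Theorem 2

Adding (4) over $j$ gives the only fact about the two pentagons that we need:
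$$F_a+F_b\le F_1+F_2.\tag{5}$$
In particular, for $l\in\{1,2\}$,
$$F_l\le\min(F_a,F_b)\quad\Longrightarrow\quad\Phi=F_l.\tag{6}$$

**Lemma 3.** *A policy $P$ maximizes $w\cdot F$ if and only if it satisfies $\mathrm{KKT}(w)$.*

*Proof.* Suppose $\mathrm{KKT}(w)$ holds. By concavity of the integrand, every policy $Q$ satisfies
$$w\cdot F(Q)-w\cdot F(P)\le\sum_k\mathbb E[f_k(Q_k-P_k)]\le\sum_k\nu_k(\mathbb EQ_k-\bar P_k)\le0 .$$

Conversely, let $P$ be a maximizer and $Q$ any policy. Consider the difference quotients of the integrand along $P+\tau(Q-P)$. They are integrable, have nonpositive mean, and increase as $\tau\downarrow0$. Monotone convergence gives
$$\mathbb E\sum_kf_k(Q_k-P_k)\le0.\tag{7}$$

Since $0\le f_kP_k\le1$, we may define
$$\nu_k=\mathbb E[f_kP_k]/\bar P_k .$$
Suppose the event $D=\{f_k>\nu_k\}$ has positive probability. Take $Q_k=\bar P_k\mathbf 1_D/\Pr(D)$ and $Q_{k'}=P_{k'}$ in (7). This gives $\mathbb E[f_k\mid D]\le\nu_k$, which is impossible. So $f_k\le\nu_k$ almost surely. Now
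$$\nu_k\bar P_k=\mathbb E[f_kP_k]\le\nu_k\mathbb EP_k\le\nu_k\bar P_k ,$$
and equality throughout gives the two slackness conditions. ∎

**Part 1.** Call a weight *tight* if $w\cdot F(Q)\le C$ for every policy $Q$. A tight weight exists. Indeed, the set
$$\{x\in\mathbb R^4:\ x\le F(Q)\text{ for some policy }Q\}$$
is convex and misses the open orthant $(C,\infty)^4$. A separating hyperplane has a nonzero, nonnegative normal vector. Scaled to have sum $1$, that vector is a tight weight.

If $w$ is tight and $P$ is optimal, then
$$C=\Phi(P)\le w\cdot F(P)\le C .$$
So $w$ is supported in $\mathcal A(P)$, and $P$ maximizes $w\cdot F$. By Lemma 3, $P$ satisfies $\mathrm{KKT}(w)$.

Conversely, suppose that $P$ satisfies $\mathrm{KKT}(w)$, that $w$ is supported in a set $J$, and that the values $F_i(P)$, $i\in J$, are equal. By Lemma 3, every policy $Q$ satisfies
$$\Phi(Q)\le\min_{i\in J}F_i(Q)\le w\cdot F(Q)\le w\cdot F(P)=\min_{i\in J}F_i(P).\tag{8}$$
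Taking $J=\mathcal A(P)$ shows that $P$ is optimal.

**Part 2.** Each test makes the values $F_i(P)$, $i\in J$, equal, so (8) applies. It also shows that their common value is at least $C$.

**Part 3.** Take a tight weight $w$. Subtract $\min(w_1,w_2)$ from each of $w_1,w_2$ and add it to each of $w_a,w_b$. By (5) the weight stays tight, so we may assume $w_1w_2=0$.

Let $P^*$ be any optimal policy. There are two possibilities.

- If $\mathcal A(P^*)$ does not contain both $1$ and $2$, it is one of the eleven sets $J$, and $P^*$ solves that case.
- If it contains both, (5) forces all four values $F_i(P^*)$ to be equal. Then $P^*$ solves $(1,3c)$ if $w_2=0$, and $(2,3c)$ if $w_1=0$.

So every optimal policy solves some case. It solves one of the first eight whenever its active set meets $\{1,2\}$.

Now let $P$ solve the first case that has a solution. If this is one of the first eight, then (6) and part 2 give $\Phi(P)=F_l(P)\ge C$, so $P$ is optimal.

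Otherwise none of the first eight has a solution. Every optimal policy then has $\min(F_1,F_2)>C$. By its test and part 2, $P$ has $F_a,F_b\ge C$. By concavity the same holds on the whole segment from $P^*$ to $P$. If $\min(F_1,F_2)<C$ at $P$, then by continuity $\min(F_1,F_2)=C$ at some point of the segment. That point would be optimal, a contradiction. Hence $\Phi(P)\ge C$. ∎

## 5. Proof of Theorem 3

**The bound (2).** A C-MAC code is an interference code, so $C\le C_{\rm IC}$.

For the upper bound, take interference codes with rates $R$ and vanishing error. Let $P^n$ be their policies from Lemma 2. Applying (3) to the two direct links gives $R_1+R_2\le F_1(P^n)+o(1)$.

Give receiver 2 an extra antenna
$$Y'=\sqrt{d_1}\,X_1+Z',$$
where $Z'$ is fresh $\mathcal{CN}(0,1)$ noise. We claim that it can now decode both messages.

It first decodes $W_2$ and subtracts $H_{22}X_2$ from $Y_2$. If that decoding is correct, it holds the vector $vX_1+(Z_2,Z')^{\mathsf T}$, where
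$$v=(H_{21},\sqrt{d_1})^{\mathsf T},\qquad\|v\|^2=\max(g_{21},g_{11}).$$
Let $u=H_{11}v^*/\|v\|^2$, with $u=0$ if $v=0$. This row vector satisfies $uv=H_{11}$ and $\|u\|\le1$. The receiver applies $u$, adds $H_{12}X_2$, and adds independent Gaussian noise of variance $1-\|u\|^2$.

When computed from the true $W_2$, the resulting sequence has the same joint law with $(W_1,W_2,H^n)$ as $Y_1^n$ has. So decoder 1 recovers $W_1$ from it. The total error probability is at most the sum of the two original ones, which proves the claim.

Write $W=(W_1,W_2)$. The outputs $Y_2^n$ and $Y'^n$ are independent given $(W,H^n)$. Fano's inequality and Lemma 2 therefore give
$$\begin{aligned}n(R_1+R_2)-o(n)&\le I(W;Y_2^n,Y'^n|H^n)\\&\le I(W;Y_2^n|H^n)+I(W;Y'^n|H^n)\\&\le nF_b(P^n)+n\,\mathbb E\log(1+d_1P_1^n)\ \le\ nG_b(P^n).\end{aligned}$$
By symmetry, $R_1+R_2\le G_a(P^n)+o(1)$, with the same policies $P^n$. This proves (2).

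**Very strong interference.** By (6),
$$\bar C\le F_1(P^{\rm wf})=\Phi(P^{\rm wf})\le C .$$

**Strong interference.** In (1), let $X_1$ be $\mathcal{CN}(0,\bar P_1)$ on the event $\{g_{11}>g_{21}\}$ and zero elsewhere. The first inequality forces this event to be null. So $d_1=0$ almost surely, and likewise $d_2=0$.

The extra antennas now carry pure noise, which the receivers can generate themselves. By the claim above, every interference code is then a C-MAC code. (The receivers' private randomness can be fixed at a best value.) So the two regions coincide.

It remains to identify the case. Here $F_1\le F_2$ for every policy, so moving the mass $w_2$ to $w_1$ keeps a weight tight. We may thus take $w_2=0$. Also $2\in\mathcal A(P)$ implies $1\in\mathcal A(P)$. So the case assigned to an optimal $P$ in the proof of Theorem 2, part 3, has $2\notin J$ and $J\subseteq\mathcal A(P)$.

If $J=\{1\}$, then $P$ maximizes $F_1$ and the channel is very strong. Otherwise $J$ contains $a$ or $b$, and $C_{\rm IC}=C=\min\{F_a(P),F_b(P)\}$. ∎

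## 6. Supplement: strong interference at one policy is not enough

We have just seen that (1), required for all inputs, makes almost every state strong. This is the class treated in [2], and the authors of [1] later described their result in these terms [3, Section I].

However, [1] also speaks of channels that are strong "on average", and its proof checks (1) at the optimal policy. One might therefore read its Theorem 10 as assuming (1) only for inputs that follow that policy. Under this reading the statement is false.

**Counterexample.** Let $\bar P_1=\bar P_2=\tfrac12$. Let the states be i.i.d., with gain matrix $(g_{jk})$ equal to
$$\begin{pmatrix}2&4\\3&2\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}2&0\\0&0\end{pmatrix},$$
each with probability $\tfrac12$. Receiver 2 hears nothing in the second state. So the unique maximizer of $F_b$ uses powers $(1,1)$ in the first state and $(0,0)$ in the second. At this policy
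$$(F_1,F_2,F_a,F_b)=\tfrac12(\log9,\ \log20,\ \log7,\ \log6).$$
It is therefore the unique optimal policy. It solves case $3b$, and $C=\tfrac12\log6$.

The first state is strong, so (1) holds for all inputs that follow this policy, Gaussian or not. For Gaussian inputs both inequalities are strict: they read $\tfrac12\log3<\tfrac12\log4$ and $\tfrac12\log3<\tfrac12\log5$.

Now let sender 2 use only the first state and sender 1 only the second, each with power $1$. There is no interference, and each achieves $\tfrac12\log3$. Hence
$$C_{\rm IC}\ge\tfrac12\log9>\tfrac12\log6=C .$$

When the optimum lies in case $3a$, $3b$ or $3c$, the bound (2) proves $C_{\rm IC}=C$ for every channel on which that equality is true.

**Proposition 4.** *Suppose some optimal policy $P$ has $\mathcal A(P)\subseteq\{a,b\}$. Then $C_{\rm IC}=C$ if and only if $\bar C=C$.*

*Proof.* One direction is (2). For the other, suppose $\bar C>C$, and choose a policy $Q$ with $G_a(Q),G_b(Q)>C$. By monotone convergence we may assume that $Q$ is bounded and vanishes outside a set on which all the gains are bounded.

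We use rate splitting as in [11]. For small $\delta>0$ let $P^\delta=(1-\delta)P+\delta Q$. Sender $k$ adds two independent Gaussian codewords: a private one of power $\pi_k=\delta Q_k\mathbf 1\{d_k>0\}$, and a common one of power $P_k^\delta-\pi_k$.

Each receiver first decodes both common messages, treating the private signals as noise. It subtracts the common signals and then decodes its own private message. Over the random codebooks and given the states, the signals treated as noise are independent and Gaussian. So the achievability argument of Section 3 applies at each stage, after the noise is normalized to unit variance. As there, we scale all powers by $\theta\uparrow1$ to meet the budgets.

Put $N_j=1+g_{j1}\pi_1+g_{j2}\pi_2$. The private messages achieve the sum-rate
$$\rho=\mathbb E\log\frac{N_1}{1+g_{12}\pi_2}+\mathbb E\log\frac{N_2}{1+g_{21}\pi_1}=\mathbb E[g_{11}\pi_1+g_{22}\pi_2]+O(\delta^2).$$
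The common messages achieve $\min_i\tilde F_i$, where $\tilde F$ is $F$ computed with gains $g_{jk}/N_j$ and policy $P^\delta-\pi$.

For $l=1,2$ we have $\tilde F_l+\rho\to F_l(P)>C$ as $\delta\to0$. Also $\tilde F_b=F_b(P^\delta)-\mathbb E\log N_2$. Expanding the logarithm and using concavity,
$$\tilde F_b+\rho=F_b(P^\delta)+\delta\,\mathbb E[d_1Q_1]+O(\delta^2)\ \ge\ (1-\delta)C+\delta G_b(Q)+O(\delta^2).$$
This exceeds $C$ for small $\delta$, and by symmetry so does $\tilde F_a+\rho$. Hence $C_{\rm IC}>C$. ∎

For the boundary cases we claim only that $\bar C=C$ is sufficient.
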